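\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ii}{\mathfrak{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\title{$J$-holomorphic sectors and discs in real analytic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M$ be a real analytic hypersurface in a real analytic almost complex manifold. We prove that a vector $v$ is tangent to $J$-holomorphic discs having arbitrarily high contact with $M$ if and only if it is tangent, at the vertex, to a $J$-holomorphic sector lying in $M$. Moreover, every formal disc in $M$ is the Taylor series of such a sector. A whole disc tangent to $v$ exists in $M$ if and only if there is a formal one whose derivatives grow at most like $j!^{1+o(1)}$. Pseudoconvex examples in $\rr^6$, and in $\rr^8$ with Levi form of constant rank, show that the sectors may have to be arbitrarily thin and that the growth exponent is optimal.
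\end{abstract}
\maketitle

\section{Introduction}
We work near the origin of $\rr^{2n}=\cc^n$, with a real analytic almost complex structure $J$ which is standard at $0$, and a real analytic hypersurface $M=\{\varphi=0\}$ through $0$. We write $T^JM=TM\cap J\,TM$, and $\cL$ for the Levi form. A map $\gamma$ of one complex variable $z$ is $J$-holomorphic when
\begin{equation}\label{CR}
\frac{\partial\gamma}{\partial\bar z}=A(\gamma,\bar\gamma)\,\frac{\partial\bar\gamma}{\partial\bar z}.
\end{equation}
Here $A$ is a matrix of convergent power series with $A(0)=0$, and any such matrix comes from a structure $J$. By a \emph{disc} we mean a germ at $0$ of a solution of (\ref{CR}) with $\gamma(0)=0$. It is \emph{tangent to $v$} if $\frac{\partial\gamma}{\partial x}(0)=v$, where $x=\re z$.

Which vectors are tangent to a disc lying in $M$? All vectors of $\ker\cL$ are, if $J$ is integrable and $\cL$ has constant rank (Freeman \cite{Fr}), or if $J$ is arbitrary and $\cL\equiv0$ (Kruzhilin and Sukhov \cite{KS}). Alexandre and Mazzilli \cite[Theorem 1.1]{AM} showed that constant rank is not enough in general: in their example, the discs tangent to a certain vector of $\ker\cL$ have bounded contact with $M$. By Barraud and Mazzilli \cite{BM}, such obstructions are detected by sections $X$ of $T^JM$ which \emph{commute at order $k$}, meaning that the brackets of $X$ and $JX$ of length $2,\dots,k$ vanish at $0$.

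Alexandre and Mazzilli also found two sufficient conditions \cite[Theorems 1.4 and 1.6]{AM}. One asks that the complex Lie algebra generated by an analytic field $X$ with $X(0)=v$ stay in $T^JM$. The other asks that $X$ belong to a subbundle of $T^JM$ with a stability property at $0$. Either hypothesis serves to build fields $X_k$ which commute at order $k$ and have the same iterated derivatives at $0$ as $X$. These derivatives are $O(C^jj!)$, so they define a disc. Later, Bonneau and Mazzilli gave conditions in terms of exterior differential systems \cite{BoM1}, and proved that the union of the non-constant $J$-holomorphic curves in $M$ need not be closed \cite{BoM2}.

When $J$ is integrable, there is no obstruction besides those of finite order. Discs tangent to $v$ with arbitrarily high contact yield a disc in $M$ tangent to $v$, by Milman's theorem \cite{Mi} and its strong form due to Hickel and Rond \cite{HR}; see also D'Angelo \cite{DA}. We show that this fails for general $J$, and that it becomes true, with no hypothesis on $M$ or $J$, once discs are replaced by sectors.

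\begin{definition}
A \emph{formal disc} is a solution $\hat\gamma\in\cc[[z,\bar z]]^n$ of (\ref{CR}) without constant term. It is \emph{in $M$} if $\varphi\circ\hat\gamma=0$. A \emph{$J$-holomorphic sector} of opening $\delta\in(0,2\pi)$ and direction $\theta$ is a solution $\gamma$ of (\ref{CR}) on
$$S=\{re^{it}:\ 0\le r\le r_0,\ |t-\theta|\le\delta/2\},\qquad r_0>0,$$
which is $C^\infty$ up to the boundary, vertex included, and satisfies $\gamma(0)=0$.
\end{definition}

\begin{theorem}\label{main}
For $v\in T^J_0M\setminus\{0\}$, the following are equivalent.
\begin{enumerate}[(i)]
\item For every $k$, some section $X_k$ of $T^JM$ with $X_k(0)=v$ commutes at order $k$.
\item For every $k$, some disc $\gamma_k$ tangent to $v$ satisfies $\varphi\circ\gamma_k=O(|z|^k)$.
\item There is a formal disc in $M$ tangent to $v$.
\item There is a $J$-holomorphic sector in $M$ tangent to $v$.
\end{enumerate}
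\end{theorem}

In contrast with \cite{AM}, the fields $X_k$ need not be related to one another, and no estimate is imposed on them. The equivalence of (i) and (ii) is \cite[Theorem 1]{BM}. The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) are immediate, since every finite jet of a formal disc is the jet of a disc. Their converses follow from the next theorem, which also applies to singular discs.

\begin{theorem}\label{jets}
\begin{enumerate}[(a)]
\item Let $\gamma_1,\gamma_2,\dots$ be formal discs with a common $k$-jet, such that $\varphi\circ\gamma_\nu=O(|z|^\nu)$. Then this $k$-jet is the jet of a formal disc in $M$.
\item Every formal disc in $M$ is the Taylor series of a $J$-holomorphic sector in $M$, whose direction can be chosen freely outside a finite set.
\end{enumerate}
\end{theorem}

Thus all derivatives of a sector can be prescribed, whatever their growth. For a whole disc some control is needed, but less than the bound $C^jj!$.

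\begin{theorem}\label{disc}
Let $\hat\gamma$ be a formal disc in $M$ such that
\begin{equation}\label{growth}
\frac{\partial^j\hat\gamma}{\partial z^j}(0)=O(j!^{1+s})
\end{equation}
for every $s>0$. Then for every $k$ there is a disc in $M$ with the same $k$-jet as $\hat\gamma$. In particular, $v$ is tangent to a disc in $M$ if and only if it is tangent to such a formal disc.
\end{theorem}

These results are sharp, as the following strengthening of the counter-example of \cite{AM} shows.

\begin{theorem}\label{counter}
Let $\nu\ge2$ be an integer. There are $J$, a pseudoconvex $M$ and a vector $v\neq0$ such that
\begin{enumerate}[(a)]
\item $M$ contains a formal disc tangent to $v$ which satisfies (\ref{growth}) for $s=1/\nu$;
\item every $J$-holomorphic sector in $M$ tangent to $v$ has opening at most $4\pi/\nu$, and no disc in $M$ is tangent to $v$.
\end{enumerate}
There is such an example in $\rr^6$, and one in $\rr^8$ whose Levi form has constant rank $1$. Both dimensions are the smallest possible.
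\end{theorem}

The proofs of Theorems \ref{jets} and \ref{disc} never use $d\varphi\ne0$, so these theorems hold for any real analytic set $M$. We do not treat sequences of discs whose multiplicities tend to infinity.

\medskip
The integrable case rests on Segre varieties, or on viewing $\varphi$ as a Hermitian form in holomorphic monomials \cite{DF,DA}. Neither is available here. Instead, we expand $\gamma$ in the iterated integrals of its holomorphic part $f$, in the manner of Chen \cite{Ch} and Fliess \cite{Fl}. The condition $\varphi\circ\gamma=0$ then says that a certain space is isotropic for a Hermitian form. From this we extract finitely many holomorphic vector fields in a finite dimensional space, along which $f$ can be deformed without losing the condition. We deform $f$ into a formal solution of a singular ordinary differential equation. Doing so over an ultrapower of $\cc$ gives Theorem \ref{jets}(a). Summing the formal solution and undoing the deformation gives Theorem \ref{jets}(b). Carrying out the deformation among Gevrey series gives Theorem \ref{disc}.

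\medskip
Section \ref{sec-ex} contains the examples. Iterated integrals are introduced in Section \ref{sec-int}. The two parts of Theorem \ref{jets} are proved in Sections \ref{sec-formal} and \ref{sec-sector}, and Theorem \ref{disc} in Section \ref{sec-disc}.

\section{Counter-examples to a generalization of Milman's Theorem}\label{sec-ex}
We choose $J$ so that the curves in $M$ must solve Euler's equation. A holomorphic differential equation is built into a structure $J$ in a different way, and without pseudoconvexity, in \cite{BoM2}. To compute Levi forms, recall from \cite{BM} that $\cL(\partial\gamma/\partial x)=\Delta(\varphi\circ\gamma)$ at any point where a $J$-holomorphic curve $\gamma$ is tangent to $M$, and that every vector of $T^JM$ arises in this way.

\begin{proof}[Proof of Theorem \ref{counter}]
We denote by $w_1,w_2,\dots$ the coordinates, and define $J$ by writing down (\ref{CR}). In both examples the first two equations say that $\gamma_1$ and $\gamma_2$ are holomorphic. Then so is
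$$g=\gamma_1^{\nu+1}\gamma_2'+\nu(\gamma_2-\gamma_1^\nu)\gamma_1'.$$

In $\rr^6$ we take
$$\gamma_{3,\bar z}=e^{i\gamma_3}\bar g,\qquad\varphi=\im w_3.$$
Then $\gamma_{3,z\bar z}=i\gamma_{3,z}\gamma_{3,\bar z}$. At a point of tangency, $\gamma_3$ is real and $\gamma_{3,z}=\overline{\gamma_{3,\bar z}}$, so $(\varphi\circ\gamma)_{z\bar z}=|g|^2$. Hence $M$ is pseudoconvex, and $g=0$ on every curve in $M$.

In $\rr^8$ we put $\epsilon=e^{i(\gamma_3+\bar\gamma_3)}$ and take
$$\gamma_{3,\bar z}=(1+\epsilon)\bar g,\qquad\gamma_{4,\bar z}=\bar\gamma_3\,\epsilon\,\bar g,\qquad\varphi=|w_3|^2-2\re w_4.$$
We find
\begin{align*}
\gamma_{4,z\bar z}&=(1+\epsilon)|g|^2+\bar\gamma_3\gamma_{3,z\bar z},\\
(|\gamma_3|^2)_{z\bar z}&=|\gamma_{3,z}|^2+|1+\epsilon|^2|g|^2+2\re(\bar\gamma_3\gamma_{3,z\bar z}).
\end{align*}
Since $|1+\epsilon|^2=2\re(1+\epsilon)$, this gives $(\varphi\circ\gamma)_{z\bar z}=|\gamma_{3,z}|^2$. The tangency condition is one complex linear equation on $\gamma_z$, which reads $\gamma_{4,z}=0$ at the origin. So $M$ is pseudoconvex and $\cL$ has rank $1$ near $0$. On a curve in $M$ we have $\gamma_{3,z}=0$, whence $0=\gamma_{3,z\bar z}=i(1+\epsilon)|g|^2$. Again $g=0$.

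In both cases let $v=(1,0,\dots,0)$. Euler's equation $t^2e'+e=t$ has the unique formal solution $\hat e(t)=\sum_{j\ge0}(-1)^jj!\,t^{j+1}$. The series $(z,\hat e(z^\nu),0,\dots,0)$ has $g=0$, so it is a formal disc in $M$. It satisfies (a) because $j!^\nu\le(\nu j)!$.

For a curve in $M$ tangent to $v$, the relation $g=0$ says that $\gamma_2$ is a solution $e$ of Euler's equation in the variable $t=\gamma_1^\nu$. Suppose that the curve is a sector of opening greater than $4\pi/\nu$, or a disc. Since $\gamma_1=z+O(z^2)$, the function $e$ is then defined and bounded on a sector of opening greater than $4\pi$ of the Riemann surface of $\log t$. That sector contains two consecutive lifts of the positive axis. The difference of the two determinations of $e$ is $c\exp(1/t)$, and it is bounded as $t\to0^+$, so $c=0$. Thus $e$ is single valued and bounded, hence holomorphic at $0$. This contradicts the divergence of $\hat e$ and proves (b).

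It remains to exclude $n=2$, and $n=3$ when $M$ is pseudoconvex of constant Levi rank. By Theorem \ref{jets}(b), whose proof does not use this section, (a) provides a sector in $M$ tangent to $v$. If $\cL\equiv0$, there is a disc by \cite{KS}. Otherwise the sector is everywhere tangent to a real analytic complex line bundle $L$, namely $T^JM$ if $n=2$ and $\ker\cL$ if $n=3$. All brackets of sections of $L$ lie in $L$ along the sector near its vertex, and therefore at $0$. By Nagano's theorem \cite{Na}, $L$ has an integral surface through $0$. This is a disc in $M$ tangent to $v$.
\end{proof}

\section{$J$-holomorphic discs and iterated integrals}\label{sec-int}
In this section we solve (\ref{CR}) by a double series of iterated integrals. A linear analogue is the signature kernel of \cite{Sa}.

Let $E$ be the Banach space of absolutely continuous paths $p:[0,1]\to\cc^n$ with $p(0)=0$, normed by $\|p\|=\sum_j\int|p_j'|$. For a word $I=i_1\dots i_m$ in the letters $1,\dots,n$, of length $|I|=m$, we set
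$$\langle p,I\rangle=\int_{t_1<\dots<t_m}dp_{i_1}(t_1)\cdots dp_{i_m}(t_m),\qquad\langle p,\emptyset\rangle=1.$$
These numbers do not depend on the parametrization of $p$, and $\sum_{|I|=m}|\langle p,I\rangle|\le\|p\|^m/m!$. For $f\in(z\cc[[z]])^n$ we define in the same way $\langle f,\emptyset\rangle=1$ and $\langle f,Ij\rangle=\int_0^z\langle f,I\rangle f_j'\,dz$. The series $\langle f,I\rangle$ has order at least $|I|$.

Let $\mathcal S$ be the space of all complex functions $c(I,I')$ of two words, with the shuffle product
$$(c_1c_2)(I,I')=\sum c_1(I_1,I_1')\,c_2(I_2,I_2').$$
The sum runs over the $2^{|I|+|I'|}$ splittings of $I$ and $I'$ into complementary subwords. This is a commutative ring, and elements with $c(\emptyset,\emptyset)=0$ can be substituted in power series. The operators
$$(D_jc)(I,I')=c(Ij,I'),\qquad(\bar D_kc)(I,I')=c(I,I'k)$$
are derivations, and $D_j$ commutes with $\bar D_k$. The antilinear automorphism $c^*(I,I')=\overline{c(I',I)}$ exchanges $D_j$ and $\bar D_j$. We write $D_I=D_{i_1}\cdots D_{i_m}$, and similarly for other families of derivations. Finally, we put
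$$c[p,q]=\sum_{I,I'}c(I,I')\,\langle p,I\rangle\,\overline{\langle q,I'\rangle}.$$
By the shuffle identity for iterated integrals \cite{Re}, $c\mapsto c[p,q]$ is multiplicative when the series converge absolutely. So is $c\mapsto c[f,f]\in\cc[[z,\bar z]]$ for formal $f$.

\begin{lemma}\label{univ}
Let $e_1,\dots,e_n$ be the standard basis of $\cc^n$. There is a unique $u\in\mathcal S^n$ such that $u(j,\emptyset)=e_j$, $u(I,\emptyset)=0$ for $|I|\ne1$, and
\begin{equation}\label{equ}
\bar D_ku=A(u,u^*)\,\bar D_ku^*,\qquad k=1,\dots,n.
\end{equation}
For every convergent series $F$, the element $c=F(u,u^*)$ satisfies an estimate $|c(I,I')|\le C^{m+1}m!$, where $m=|I|+|I'|$.
\end{lemma}
\begin{proof}
Since $A(0)=0$, equation (\ref{equ}) expresses $u(I,I'k)$ through values of $u$ of smaller total length. This gives existence and uniqueness.

Write $c\ll\phi$ if $|c(I,I')|\le\phi^{(m)}(0)$ for all $I,I'$. This relation is compatible with sums and, by the Leibniz formula, with products. It implies $\bar D_kc\ll\phi'$. Let $a(t)$ be the sum of the entries of $A$, with all coefficients replaced by their moduli and all variables by $t$. The solution of $\phi'=1+a(\phi)\phi'$, $\phi(0)=0$, converges and has non-negative coefficients. By induction on $m$, each component of $u$ is $\ll\phi$. The estimate follows.
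\end{proof}

We set $H=\varphi(u,u^*)$. As $\varphi$ is real, $H^*=H$. Fix $\varepsilon>0$ small. For $\|p\|,\|q\|<\varepsilon$, the series $u[p,q]$ and $H[p,q]$ converge normally; they are holomorphic in $p$ and antiholomorphic in $q$.

Let $f$ be holomorphic on a closed sector or disc $S$, smooth up to the boundary, with $f(0)=0$. Put $f_z(t)=f(tz)$, and shrink $S$ so that $\|f_z\|<\varepsilon$. The map $z\mapsto f_z\in E$ is smooth on $S$, hence so is
$$\gamma_f(z)=u[f_z,f_z].$$
We have $\bar\gamma_f=u^*[f_z,f_z]$ and $\partial_{\bar z}\,c[f_z,f_z]=\sum_k\overline{f_k'}\,(\bar D_kc)[f_z,f_z]$. By (\ref{equ}), $\gamma_f$ is $J$-holomorphic. Moreover,
\begin{equation}\label{phiH}
\varphi\circ\gamma_f(z)=H[f_z,f_z].
\end{equation}
Likewise, a formal $f$ gives a formal disc $\gamma_f=u[f,f]$ with $\varphi\circ\gamma_f=H[f,f]$. The construction commutes with taking Taylor series, and the $k$-jet of $\gamma_f$ depends only on that of $f$. The terms of $\gamma_f$ free of $\bar z$ add up to $f$. By induction on the degree, a formal disc is determined by these terms. Thus \emph{every formal disc is $\gamma_f$ for exactly one $f$}.

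The next lemma says that each function $H(\cdot,I')$ is produced by a finite dimensional system. Let $\cR$ be the ring of holomorphic germs at $0$ which depend on finitely many of the variables $y_1,y_2,\dots$

\begin{lemma}\label{fields}
There are germs $H_{I'}\in\cR$, and vector fields $Z_1,\dots,Z_n$ with coefficients $Z_jy_i\in\cR$, such that
\begin{enumerate}[(i)]
\item $H(I,I')=(Z_IH_{I'})(0)$;
\item $Z_jy_i=\delta_{ij}$ for $i\le n$;
\item there are arbitrarily large integers $N\ge n$ such that the $Z_jy_i$ with $i\le N$ depend only on $y_1,\dots,y_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $w=(u,u^*)$. Applying $*$ to (\ref{equ}) gives $D_ju^*=B(w)D_ju$, with $B$ convergent and $B(0)=0$. Apply $\bar D_k$ to this equation and $D_j$ to (\ref{equ}). Since $\left(\begin{smallmatrix}1&-A\\-B&1\end{smallmatrix}\right)$ is invertible, we obtain
$$D_j\bar D_kw=\Gamma(w)(D_jw,\bar D_kw),$$
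where $\Gamma$ is a bilinear map with convergent coefficients. By induction, $D_j\bar D_{I'}w$ is a polynomial in $D_jw$ and the $\bar D_{I''}w$ with $1\le|I''|\le|I'|$, whose coefficients are convergent series in $w$.

The restriction $\iota(c)=c(\cdot,\emptyset)$ is a ring morphism commuting with the $D_j$, and $\iota(D_jw)=(e_j,B(\iota w)e_j)$. List the components of the elements $\iota(\bar D_{I'}w)-w(\emptyset,I')$ as $\mathbf y_1,\mathbf y_2,\dots$, by increasing $|I'|$ and beginning with $\iota(u)$. We have shown that $D_j\mathbf y_i$ is the value at $\mathbf y$ of an element of $\cR$, which we take for $Z_jy_i$. Properties (ii) and (iii) hold by construction. By the chain rule, $\iota(\bar D_{I'}H)=H_{I'}(\mathbf y)$ for some $H_{I'}\in\cR$. Applying $D_I$ and evaluating at the empty word gives (i).
\end{proof}

For a formal $f$, let $y_f$ be the formal solution of $y'=\sum_jf_j'Z_j(y)$, $y(0)=0$. Its first $n$ components are those of $f$. Repeated integration yields the Chen--Fliess formula
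\begin{equation}\label{CF}
F(y_f)=\sum_I(Z_IF)(0)\,\langle f,I\rangle,\qquad F\in\cR.
\end{equation}
A path $p$ defines a trajectory $y_p$ in the same way. Cauchy's inequalities give $|(Z_IF)(0)|\le C^{|I|+1}|I|!$. Hence the same formula computes $F(y_p(1))$ when $\|p\|$ is small enough, depending on $F$.

\section{Existence of formal discs with prescribed jets}\label{sec-formal}
In this section, $K$ is either $\cc$ or an ultrapower of $\cc$, with its conjugation. The formal constructions of Section \ref{sec-int} make sense over $K$. Let $\cR_K$ be the ring of finite $K$-linear combinations of elements of $\cR$. We fix a non-zero $f\in(zK[[z]])^n$ with $H[f,f]=0$, and we set
$$\ii=\{F\in\cR_K:\ F(y_f)=0\}.$$
For finitely supported $K$-valued functions $\lambda,\mu$ of one word, we write
$$\lambda(F)=\sum_I\lambda(I)\,(Z_IF)(0),\qquad H(\lambda,\mu)=\sum_{I,I'}H(I,I')\lambda(I)\overline{\mu(I')}.$$
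The second expression is a Hermitian form. Let $V$ be the space of those $\lambda$ which vanish on $\ii$. The following argument is modelled on the double intersection of Segre varieties in \cite{DF}.

\begin{lemma}\label{iso}
The form $H$ vanishes on $V\times V$. In particular, if $h\in(zK[[z]])^n$ satisfies $F(y_h)=0$ for all $F\in\ii$, then $H[h,h]=0$.
\end{lemma}
\begin{proof}
Let $\sigma_i^f(I)$ be the coefficient of $z^i$ in $\langle f,I\rangle$. Then
$$F(y_f)=\sum_i\sigma^f_i(F)z^i,\qquad H[f,f]=\sum_{i,j}H(\sigma_i^f,\sigma_j^f)z^i\bar z^j.$$
So the span $V_0$ of the $\sigma^f_i$ is orthogonal to itself. By Lemma \ref{fields}, $H(\lambda,\mu)=\lambda(H_\mu)$, where $H_\mu=\sum\overline{\mu(I')}H_{I'}$. If $\mu$ is orthogonal to $V_0$, then $H_\mu\in\ii$, and therefore $\mu$ is orthogonal to $V$. Applied to $\mu\in V_0$, this remark shows that $V$ is orthogonal to $V_0$. We may then apply it to $\mu\in V$, which proves the first assertion. The second follows because $\sigma_i^h\in V$.
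\end{proof}

\begin{lemma}\label{Y}
There are $\cR_K$-linear combinations $Y_1,\dots,Y_m$ of the $Z_j$, and Laurent series $\xi_l\in K((z))$, such that $Y_l\ii\subset\ii$ and $y_f'=\sum_l\xi_lY_l(y_f)$.
\end{lemma}
\begin{proof}
The rows $\big((Z_jF)(y_f)\big)_{j}$, $F\in\ii$, all annihilate $f'$. Their rank $r$ over $K((z))$ is thus less than $n$. After reordering the columns, choose $F_1,\dots,F_r\in\ii$ such that $\Delta=\det(Z_jF_i)_{i,j\le r}\notin\ii$. For $1\le l\le m=n-r$, let $Y_lF$ be the determinant obtained by applying $Z_1,\dots,Z_r,Z_{r+l}$ to $F_1,\dots,F_r,F$. By the definition of $r$, we have $Y_l\ii\subset\ii$. The coefficient vectors of the $Y_l$ at $y_f$ form a basis of the kernel of the rows. So we can take $\xi_l=f'_{r+l}/\Delta(y_f)$.
\end{proof}

Note that $Y_l=\sum_{j\le n}(Y_ly_j)Z_j$. We fix $N$ as in Lemma \ref{fields}(iii), so large that these coefficients $Y_ly_j$ depend only on $y_1,\dots,y_N$. We denote by $\pi$ the projection on the first $N$ coordinates. The $Y_l$ and their iterated brackets project to vector fields in $N$ variables.

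Let $\mathcal O$ be the ring of power series in these variables, convergent if $K=\cc$ and formal otherwise. It is Noetherian and local. Among the $Y_l$ and their iterated brackets, we choose $W_1,\dots,W_d$ whose projections form a \emph{minimal} system of generators of the $\mathcal O$-module spanned by all the projections. In $N$ variables, we set
$$\Phi(\tau,y)=\exp(\tau\cdot W)(y),\qquad\tau\cdot W=\tau_1W_1+\dots+\tau_dW_d.$$
The following lifting is standard in the theory of singular foliations; see \cite{AS}.

\begin{lemma}\label{P}
There are vectors $P_l(\tau,y)$ of $d$ power series, convergent if $K=\cc$, such that $\partial_\tau\Phi\cdot P_l=Y_l(\Phi)$. Suppose that $\tau,y,\tilde y,\xi,\eta$ depend on $z$ and satisfy
\begin{equation}\label{E}
\tilde y=\Phi(\tau,y),\qquad\tau'=\sum_l\eta_lP_l(\tau,y)-\sum_l\xi_lP_l(-\tau,\tilde y).
\end{equation}
Then $y'=\sum\xi_lY_l(y)$ if and only if $\tilde y'=\sum\eta_lY_l(\tilde y)$.
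\end{lemma}
\begin{proof}
Let $W$ be the matrix with columns $W_\alpha$, and put $X=\tau\cdot W$ and $\Phi_t=\Phi(t\tau,y)$. The $[W_\alpha,W_\beta]$ are $\mathcal O$-linear combinations of the columns of $W$. Hence
$$\tfrac d{dt}W(\Phi_t)=dX(\Phi_t)W(\Phi_t)+W(\Phi_t)C_t$$
for a matrix $C_t$ which vanishes at $\tau=0$. Let $T_t$ solve $\dot T=\mathrm{Id}-C_tT$, $T_0=0$. Both $\partial_\tau\Phi_t$ and $W(\Phi_t)T_t$ solve $\dot U=dX(\Phi_t)U+W(\Phi_t)$, $U_0=0$, so they are equal. As $T_1=\mathrm{Id}$ at $\tau=0$, we may write $Y_l=Wb_l$ and take $P_l=T_1^{-1}b_l(\Phi)$.

Differentiating $\Phi(\tau,\Phi(-\tau,\tilde y))=\tilde y$ in $\tau$ gives $\partial_\tau\Phi(\tau,y)P_l(-\tau,\tilde y)=\partial_y\Phi(\tau,y)Y_l(y)$. Therefore (\ref{E}) implies
$$\tilde y'-\sum\eta_lY_l(\tilde y)=\partial_y\Phi(\tau,y)\Big(y'-\sum\xi_lY_l(y)\Big),$$
and $\partial_y\Phi$ is invertible.
\end{proof}

We can now deform $f$. The point of the next proposition is that the finite system (\ref{E}) takes care of all the equations in $\ii$, whichever variables they involve.

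\begin{proposition}\label{deform}
Let $y=\pi y_f$, let $\xi$ be given by Lemma \ref{Y}, and let $\eta\in K((z))^m$ and $k\ge0$.
\begin{enumerate}[(a)]
\item If $\eta-\xi$ has large enough order, then (\ref{E}) has a solution $\tau\in(z^{k+1}K[[z]])^d$.
\item Whenever $\tau\in(z^{k+1}K[[z]])^d$ solves (\ref{E}), the vector $h$ of the first $n$ components of $\tilde y$ satisfies $h\equiv f$ modulo $z^{k+1}$, $\pi y_h=\tilde y$, and $F(y_h)=0$ for all $F\in\ii$. Consequently $H[h,h]=0$.
\end{enumerate}
\end{proposition}

We need a classical fact on linear systems.

\begin{lemma}\label{lin}
Let $L$ be a square matrix over $K((z))$ and $\nabla=\frac d{dz}-L$. There is $c\ge0$ with the following properties.
\begin{enumerate}[(i)]
\item On vectors of order at least $c$, $\nabla$ has a linear right inverse which lowers the order by at most $c$.
\item If $\ord\tau\ge c$, then $\ord\tau\ge\ord\nabla\tau-c$.
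\end{enumerate}
\end{lemma}
\begin{proof}
A change of basis over $K((z))$ only affects the value of $c$. By the cyclic vector lemma \cite[Chapter 2]{PS}, we may assume that $L$ is a companion matrix. Then $\nabla\tau=g$ amounts to $\tau_{i+1}=\tau_i'-g_i$ and one equation $\mathcal D\tau_1=\sum\mathcal D_ig_i$, with scalar differential operators $\mathcal D\neq0$ and $\mathcal D_i$. There are an integer $j_0$ and a non-zero polynomial $\chi$ such that $\mathcal Dz^j=\chi(j)z^{j+j_0}+O(z^{j+j_0+1})$. So $\mathcal D$ maps $z^jK[[z]]$ bijectively onto $z^{j+j_0}K[[z]]$ for all large $j$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deform}]
(a) Let $\ell\geq 1$ bound the order of the poles of $\xi$. The equation has the form
$$\tau'-L\tau=z^{-\ell}Q(z,\tau)+\sum_l(\eta_l-\xi_l)P_l(\tau,y),$$
where $L$ and $Q$ do not depend on $\eta$, and the power series $Q$ has order at least $2$ in $\tau$. Take $\kappa>\max(k,\ell+c)$ and assume $\ord(\eta-\xi)\ge\kappa+c$. The right-hand side, followed by the right inverse of Lemma \ref{lin}, is a $z$-adic contraction of $(z^\kappa K[[z]])^d$. Its fixed point is a solution.

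(b) Clearly $\tilde y\equiv y$ modulo $z^{k+1}$. By Lemma \ref{P}, $\tilde y'=\sum\eta_lY_l(\tilde y)$. In particular
\begin{equation}\label{hprime}
h_j'=\sum_l\eta_l\,(Y_ly_j)(\tilde y).
\end{equation}
Hence $\tilde y'=\sum h_j'Z_j(\tilde y)$, that is, $\tilde y=\pi y_h$.

Let $\omega=(y_{N+1},y_{N+2},\dots)$. For $F\in\cR_K$ put $F^\sharp(z,\omega)=F(\tilde y(z),\omega)$, and consider the derivation
$$\mathfrak d=\frac\partial{\partial z}+\sum_{j\le n}\sum_{i>N}h_j'\,(Z_jy_i)^\sharp\frac\partial{\partial y_i}.$$
It has no pole, and the $\nu$-th derivative of $F(y_h)$ at $0$ is $(\mathfrak d^\nu F^\sharp)(0,0)$. By (\ref{hprime}), $\mathfrak dF^\sharp=\sum\eta_l(Y_lF)^\sharp$. So for $F\in\ii$, the power series $\mathfrak d^\nu F^\sharp$ is a finite $K((z))$-linear combination of series $G^\sharp$ with $G\in\ii$.

Now take the flow of $\tau\cdot W$ in all the variables. It sends $y_f$ to a formal curve $(\tilde y(z),\omega(z))$ with $\omega(0)=0$. Since the $W_\alpha$ preserve $\ii$, we have for $G\in\ii$
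$$G^\sharp(z,\omega(z))=\sum_{j\ge0}\frac1{j!}\big((\tau\cdot W)^jG\big)(y_f)=0.$$
Therefore $(\mathfrak d^\nu F^\sharp)(z,\omega(z))=0$. Setting $z=0$, we see that all derivatives of $F(y_h)$ vanish at $0$. Lemma \ref{iso} then gives $H[h,h]=0$.
\end{proof}

Ultraproducts are used for strong approximation in \cite{DL} and \cite{HR}. In our situation, the descent to $\cc$ rests on the fact that the coefficients of $h$ lie in a finitely generated field.

\begin{proof}[Proof of Theorem \ref{jets}(a)]
Write $\gamma_\nu=\gamma_{f_\nu}$. Let ${}^*\rr$ be the ultrapower of $\rr$ for a non-principal ultrafilter on the integers. The field $K={}^*\rr[i]$ is algebraically closed. The sequence $(f_\nu)$ defines, coefficient by coefficient, a series $f\in(zK[[z]])^n$ whose $k$-jet is the common $k$-jet of the $f_\nu$. Each coefficient of $H[f,f]$ is a polynomial in finitely many coefficients of $f$ and their conjugates. Hence $H[f,f]=0$. If $f=0$, the constant disc will do. Otherwise we apply Proposition \ref{deform}, taking for $\eta$ a truncation of $\xi$.

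The equation $\tilde y'=\sum\eta_lY_l(\tilde y)$ has all its coefficients in a finitely generated extension $K_0\subset K$ of $\cc$. If $\tilde y+\delta$ is another solution vanishing at $0$, and $\nabla$ is the linearization at $\tilde y$, then $\ord\nabla\delta\ge2\ord\delta-\ell$. By Lemma \ref{lin}(ii), $\delta=0$ as soon as $\ord\delta>\ell+c$. So $\tilde y$ is determined by finitely many of its coefficients, which we adjoin to $K_0$. Every automorphism of $K$ over $K_0$ now fixes $\tilde y$. As $K$ is algebraically closed of characteristic zero, all coefficients of $\tilde y$ lie in $K_0$.

It follows that the real and imaginary parts of the coefficients of $h$ lie in a field $\rr(t)[\alpha]\subset{}^*\rr$. Here $t=(t_1,\dots,t_e)$ is algebraically independent over $\rr$, and $\alpha$ has a monic minimal polynomial $\Pi(t,\cdot)$ over $\rr(t)$. The root $\alpha$ is simple. Looking at sequences which represent $t$ and $\alpha$, we find a point of $\rr^e$ where $\Pi$ is defined and has a simple real root. This remains true on an open set.

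Write the real and imaginary parts of the coefficients of $h$ as polynomials in $\alpha$ over $\rr(t)$. Only countably many denominators occur, so the open set contains a point $t^0$ where none of them vanishes. Let $\alpha^0$ be a real root of $\Pi(t^0,\cdot)$. Evaluation at $(t^0,\alpha^0)$ defines a $\cc$-algebra morphism to $\cc$, commuting with conjugation, on a ring which contains the coefficients of $h$ and their conjugates. The image $h^0$ of $h$ satisfies $H[h^0,h^0]=0$ and has the same $k$-jet as $f$. Thus $\gamma_{h^0}$ is the required formal disc.
\end{proof}

\section{Existence of $J$-holomorphic sectors with prescribed derivatives}\label{sec-sector}
From now on $K=\cc$, so that $Y_l$, $\Phi$ and $P_l$ converge. In this section, formal series carry a hat. Holomorphic functions on closed sectors are understood to be smooth up to the boundary, and \emph{flat} means that the Taylor series at the vertex is zero.

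We first recall what we need on multisummability. On the circle of directions, let $\cA$ be the sheaf of holomorphic functions having an asymptotic power series at $0$. Let $\cA^{\le-k}$ be the subsheaf of those which are locally $O(\exp(-c|z|^{-k}))$ for some $c>0$, and put $\cA^{\le-\infty}=0$. Fix a direction $\theta$ and numbers $\frac12<k_1<\dots<k_r<k_{r+1}=\infty$. Let $U_0$ be the circle, and $U_j$ the closed arc of length $\pi/k_j$ centered at $\theta$. A \emph{multisum} is a family of sections $g_j$ of $\cA/\cA^{\le-k_{j+1}}$ over $U_j$, $0\le j\le r$, such that $g_j\equiv g_{j-1}$ modulo $\cA^{\le-k_j}$. The $g_j$ have a common asymptotic series, and $g_r$ is a function. We use two theorems.
\begin{itemize}
\item If the asymptotic series of a multisum is zero, then $g_r=0$ (Malgrange and Ramis \cite{MR}).
\item Let $G$ be holomorphic near $0$, and let $\hat y$ be a power series without constant term which solves $z^\ell y'=G(z,y)$. After a ramification $z\mapsto z^e$, there are $k_1,\dots,k_r$ such that the components of $\hat y$ are the series of multisums in all directions but finitely many (Braaksma \cite{Br}; Ramis and Sibuya \cite{RS} for this formulation).
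\end{itemize}

\begin{proposition}\label{sum}
Let $\hat y$ be as above, with $N\ge n$ components. In all directions but finitely many, there is a solution on a sector $S$ with Taylor series $\hat y$, whose first $n$ components $h$ satisfy $\|h_z\|<\varepsilon$ and have the following property. Let $\Lambda(p,q)$ be holomorphic in $(p,\bar q)$ for $\|p\|,\|q\|<\varepsilon$. If $\Lambda(h_z,h_\zeta)$ is flat at $(0,0)$, then it vanishes on $S\times S$.
\end{proposition}
\begin{proof}
We take the function $g_r$ of a multisum of $\hat y$. Applying $g\mapsto z^\ell g'-G(z,g)$ to the $g_j$ gives a multisum with zero series, so $g_r$ solves the equation.

Let $\Lambda_0$ be holomorphic on the ball $\|p\|<\varepsilon$. For local sections $g$ of $\cA^n$ with $g(0)=0$, the function $z\mapsto\Lambda_0(g_z)$ is a local section of $\cA$. This operation respects congruence modulo $\cA^{\le-k}$. Indeed, $\Lambda_0$ is Lipschitz near $0$, and $\|g_z-\tilde g_z\|$ is the integral of $\sum_j|g_j'-\tilde g_j'|$ over $[0,z]$. The operation only involves rays, so a ramification does not affect it. It therefore transforms our multisum into a multisum. Hence $\Lambda_0(h_z)$ vanishes on $S$ whenever it is flat.

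Apply this to $\Lambda_0(p)=\partial_{\bar\zeta}^j\Lambda(p,h_\zeta)|_{\zeta=0}$ for each $j$. We find that $\zeta\mapsto\Lambda(h_z,h_\zeta)$ is flat for every $z\in S$. We conclude by applying it to $\Lambda_0(q)=\overline{\Lambda(h_z,q)}$.
\end{proof}

We also need an asymptotic existence theorem for equations whose coefficients are not summable. Results of this kind go back to Hukuhara; we include a proof of the version we use.

\begin{lemma}\label{asym}
Let $G(z,\tau)$ be holomorphic on the product of a closed sector $S$ and a ball around $0$. Let $\hat\tau$ be a formal solution of $z^\ell\tau'=G(z,\tau)$ without constant term. Suppose that the direction of $S$ avoids a certain finite set, which depends only on $\hat\tau$ and on the Taylor series of $G$. Then $\hat\tau$ is the Taylor series of a solution on a smaller sector of the same direction.
\end{lemma}

We postpone its proof to the end of the section.

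\begin{proof}[Proof of Theorem \ref{jets}(b)]
Write the formal disc as $\gamma_{\hat f}$; we may assume $\hat f\ne0$. Section \ref{sec-formal} provides $\ii$, $V$, the $Y_l$ and $\hat\xi$. For a truncation $\eta$ of $\hat\xi$, Proposition \ref{deform} provides $\hat\tau$ and $\hat h$. The series $\pi y_{\hat h}$ solves $\tilde y'=\sum\eta_lY_l(\tilde y)$. Let $\tilde y$ and $h$ be the functions on a sector $S$ given by Proposition \ref{sum}. As in (\ref{hprime}), $\tilde y'=\sum h_j'Z_j(\tilde y)$, so $\tilde y(z)=\pi y_{h_z}(1)$.

Fix a small open ball $\Omega$ around $0\in\cc^N$. We may suppose $\varepsilon$ so small that $\pi y_p$ stays in $\Omega$ when $\|p\|<\varepsilon$. Given such a path $p$ and a \emph{control} $a\in L^1([0,1],\cc^m)$, solve
$$\dot y=\sum_la_l(t)Y_l(y),\qquad y(0)=\pi y_p(1).$$
Let $p\star a\in E$ be the path $p$ followed by the first $n$ components of this solution. We call $a$ \emph{admissible} for $p$ if the solution exists in $\Omega$ on $[0,1]$ and $\|p\star a\|<\varepsilon$. Admissible pairs form an open set, on which $p\star a$ is holomorphic. For fixed $p$, the admissible controls form a connected set, since $a\mathbf 1_{[0,t]}$ joins $0$ to $a$.

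\medskip\noindent
\emph{Step 1: we have $H[h_z\star a,h_z\star a]=0$ for all $z\in S$ and all admissible $a$.}

Fix any control $a$, and let $t$ be a small complex number. Let $\lambda_{ij}(I)$ be the Taylor coefficient of $z^it^j$ in $\langle h_z\star ta,I\rangle$. Since $\|h_z\star ta\|=O(|z|+|t|)$, each $\lambda_{ij}$ has finite support, and the series below can be expanded term by term. Let $F\in\ii$. We apply the Chen--Fliess formula once to the $Z_j$ and once to the $Y_l$. For small $z$ and $t$ this gives
$$\sum_I(Z_IF)(0)\langle h_z\star ta,I\rangle=F(y_{h_z\star ta}(1))=\sum_{I''}t^{|I''|}\Big\langle\int a,I''\Big\rangle\,(Y_{I''}F)(y_{h_z}(1)),$$
where $I''$ runs over the words in $1,\dots,m$. The Taylor series of the last factor is $(Y_{I''}F)(y_{\hat h})$, which is zero by Proposition \ref{deform}. Hence $\lambda_{ij}\in V$. By Lemma \ref{iso}, the function $H[h_z\star ta,h_\zeta\star sa]$ of $(z,t,\zeta,s)$ is flat at the origin.

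Now apply Proposition \ref{sum} to
$$\Lambda(p,q)=\partial_t^j\partial_{\bar s}^{j'}H[p\star ta,q\star sa]\big|_{t=s=0}$$
for all $j,j'$. It follows that for each $z\in S$ we have $H[h_z\star ta,h_z\star ta]=0$ when $t$ is small. As $a$ is arbitrary, the real analytic function $a\mapsto H[h_z\star a,h_z\star a]$ has zero Taylor series at $0$. It therefore vanishes on the connected set of admissible controls.

\medskip\noindent
\emph{Step 2: construction of $f$.}

By the Borel--Ritt theorem, we can choose $\xi$ such that $z^\ell\xi$ is holomorphic on $S$ with Taylor series $z^\ell\hat\xi$. We read (\ref{E}) as an equation for $\tau$, in which $\tilde y,\xi,\eta$ are known and $y=\Phi(-\tau,\tilde y)$. It has the formal solution $\hat\tau$. After excluding finitely many more directions and shrinking $S$, Lemma \ref{asym} gives a solution $\tau$ with this Taylor series. Then $y=\Phi(-\tau,\tilde y)$ has Taylor series $\pi y_{\hat f}$, and by Lemma \ref{P}
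\begin{equation}\label{horiz}
y'=\sum_l\xi_lY_l(y)\quad\text{on }S\setminus\{0\}.
\end{equation}
Let $f$ consist of the first $n$ components of $y$. Its Taylor series is $\hat f$. We shrink $S$ so that $\|f_z\|<\varepsilon$ and $y(S)\subset\Omega$.

\medskip\noindent
\emph{Step 3: for small $z$, some control steers $\tilde y(z)$ to $y(z)$, and its norm tends to $0$ with $z$.}

For a fixed point $b\in\cc^N$, regard the $P_l(\cdot,b)$ as vector fields in $\tau$. They are related to the $Y_l$ by the map $\Phi(\cdot,b)$. Let $\widetilde W_\alpha$ be the bracket formed from the $P_l$ as $W_\alpha$ is formed from the $Y_l$. It is related to $W_\alpha$. At $\tau=0$ this reads
$$\sum_\beta\widetilde W_\alpha^\beta(0,b)\,W_\beta(b)=W_\alpha(b).$$
In a relation between minimal generators, all coefficients vanish at $0$. Hence $\widetilde W_\alpha^\beta(0,0)=\delta_{\alpha\beta}$, and the brackets of the $P_l(\cdot,0)$ span $\cc^d$ at $0$.

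By Chow's theorem in Krener's form \cite{Kr}, there are controls of arbitrarily small norm at which the end point map of $\dot\tau=\sum a_lP_l(\tau,0)$, $\tau(0)=0$, is a submersion. Following such a control by its reverse, we may assume that the end point is $0$. The implicit function theorem now shows the following. Given $\delta>0$, if $(\sigma,b)$ is close enough to $(0,0)$, some control of norm less than $\delta$ steers $0$ to $\sigma$ for the fields $P_l(\cdot,b)$. The same control steers $b$ to $\Phi(\sigma,b)$ for the fields $Y_l$. It remains to take $(\sigma,b)=(-\tau(z),\tilde y(z))$.

\medskip\noindent
\emph{Step 4: conclusion.}

Fix $z\in S\setminus\{0\}$ and let $s>0$ be small. By Step 3, a control of norm $o(1)$ steers $\tilde y(sz)$ to $y(sz)$ as $s\to0$. By (\ref{horiz}), the control $z\xi(tz)$, $s\le t\le1$, then follows $y$ from $y(sz)$ to $y(z)$. Let $a$ be their concatenation, reparametrized on $[0,1]$. The path $h_{sz}\star a$ consists of a path of length $o(1)$ followed by $f_z|_{[s,1]}$. So $a$ is admissible for small $s$, although its norm may be large. After reparametrization, $h_{sz}\star a$ tends to $f_z$ in $E$.

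Step 1 now gives $H[f_z,f_z]=0$. By (\ref{phiH}), $\gamma_f$ is a $J$-holomorphic sector in $M$. Its Taylor series is $\gamma_{\hat f}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{asym}]
Let $\tau_0$ be holomorphic on $S$ with Taylor series $\hat\tau$. We apply the Hukuhara--Turrittin theorem \cite[Chapter 3]{PS} to the formal linearization at $\hat\tau$. It gives a change of basis over some field $\cc((z^{1/e}))$ which reduces this system to $z\delta'=(\mathrm{diag}(q_j)+C_0)\delta$. Here $C_0$ is constant, and the $q_j$ are polynomials in $z^{-1/e}$ without constant term. We exclude the finitely many directions on which the leading term of a non-zero $q_j$ is purely imaginary.

Let $T$ be a sufficiently long truncation of the change of basis. Put $\tau=\tau_0+T\delta$ and $z=e^{i\theta-s}$, where $\theta$ is the direction of $S$. The equation becomes
$$\frac{d\delta_j}{ds}+q_j\delta_j=R_j(s,\delta).$$
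The function $R(s,0)$ decays faster than any power of $|z|$, and $|\partial_\delta R|\le C$ when $|\delta|\le|z|^c$, for some constants $C$ and $c$.

We work on the convex set $\Sigma=\{|\im s|\le\kappa\min(1,\re s-s_0)\}$, with $\kappa\in(0,1)$ small and $s_0$ large. For each $j$, one of the inequalities
$$\re\big((1+i\beta)q_j\big)\le0,\qquad\re\big((1+i\beta)q_j\big)\ge2\re s$$
holds on $\Sigma$ for all $\beta\in[-\kappa,\kappa]$. Choose a non-decreasing function $\mu$ with $0\le\mu(x)\le x$, and put $\omega(x)=\exp\int_0^x\mu$. We let $\mu$ tend to infinity so slowly that $\omega(\re s)R(s,0)\to0$. We use the norm $\|g\|=\sup_\Sigma\omega(\re s)|g(s)|$ on holomorphic functions.

To solve $d\delta_j/ds+q_j\delta_j=g$, we integrate horizontally from $+\infty$ in the first case, and along the segment from $s_0$ in the second. With $x=\re s$, the solution is bounded respectively by
$$\|g\|\int_x^\infty\omega^{-1}\qquad\text{and}\qquad2\|g\|\,\omega(x)^{-2}\int_{s_0}^x\omega.$$
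So the solution operator has norm at most $2/\mu(s_0)$. For large $s_0$, its composition with $\delta\mapsto R(\cdot,\delta)$ is a contraction of the unit ball. The fixed point decays faster than any power of $|z|$. By Cauchy's inequalities, so do its derivatives on a thinner sector.
\end{proof}

\section{$J$-holomorphic discs under an optimal growth condition}\label{sec-disc}
To prove Theorem \ref{disc}, we solve (\ref{E}) with estimates. Given an integer $\ell\ge1$ and numbers $0<s<1/\ell$ and $c>0$, let $\cG$ be the Banach algebra of series $g=\sum g_jz^j$ with norm $\sum|g_j|c^j/j!^s$. We set
$$\cK_\kappa g=\sum_{j\ge\kappa}\frac{g_{j+\ell-1}}j\,z^j.$$
Thus $z^\ell(\cK_\kappa g)'$ is $g$ with its first $\kappa+\ell-1$ terms removed. On $\cG$ we have
\begin{equation}\label{norm}
\|\cK_\kappa\|\le\sup_{j\ge\kappa}c^{1-\ell}\frac{(j+\ell)^{s\ell}}j,
\end{equation}
which tends to $0$ as $\kappa\to\infty$. The proof uses two lemmas.

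\begin{lemma}\label{dense}
Let $\Psi$ be a holomorphic map from a neighborhood of $0$ in a Banach space to $\cc^e$, with $\Psi(0)=0$. Then every dense affine subspace $\mathcal P$ contains a zero of $\Psi$.
\end{lemma}
\begin{proof}
A finite dimensional subspace in which $0$ is an isolated zero of $\Psi$ has dimension at most $e$. Choose such a subspace $B$ of maximal dimension, and a small ball $B_0\subset B$ with no zero on its boundary. The latter property survives a small perturbation of $B$. It forces the zeros in $B_0$ to be isolated, since a compact analytic subset of a ball is finite. We may therefore assume that $\mathcal P+B=\mathcal P$.

Take $b\in\mathcal P$ so small that $\Psi(a+tb)\ne0$ for $a\in\partial B_0$ and $|t|\le2$. If $b\in B$, then $0\in\mathcal P$ and we are done. Otherwise, by maximality, the set $\{(a,t):a\in B_0,\ |t|<2,\ \Psi(a+tb)=0\}$ has positive dimension. Its projection to the disc $|t|<2$ is proper with finite fibers, hence onto. The value $t=1$ gives a zero in $\mathcal P$.
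\end{proof}

The second lemma is a convergence criterion of a kind familiar in Gevrey theory.

\begin{lemma}\label{conv}
Let $G$ be holomorphic near $0$. Every solution $y\in\cG^N$ of $z^\ell y'=G(z,y)$ with $y(0)=0$ converges.
\end{lemma}
\begin{proof}
Fix $\rho>0$ small. In any commutative unital Banach algebra with an element $z$ of norm at most $\rho$, the map $w\mapsto G(z,w)$ is bounded and Lipschitz for $\|w\|\le2\rho$, with constants independent of the algebra. Decrease $c$ so that $c\le\rho$ and $\|y\|\le\rho$.

Let $\cG_1\subset\cG_2$ be the Banach algebras with norms
$$\sum_j|g_j|\,(c\kappa^{-s})^j\qquad\text{and}\qquad\sum_j|g_j|\prod_{i=1}^jc\max(i,\kappa)^{-s}.$$
The bound (\ref{norm}) holds in both. The series $y$ has norm at most $\rho$ in $\cG_2^N$. Its part $y_{<\kappa}$ of degree less than $\kappa$ has the same norm in the two algebras. For large $\kappa$, the map $w\mapsto y_{<\kappa}+\cK_\kappa G(z,w)$ is therefore a contraction of the closed ball of radius $2\rho$, both in $\cG_1^N$ and in $\cG_2^N$. The first ball lies in the second, where the fixed point is $y$. Hence $y\in\cG_1^N$, and $y$ converges.
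\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
Write $\hat\gamma=\gamma_f$, with $f\ne0$. The coefficients of $f$ are $O(j!^s)$ for every $s>0$. The Laurent series with this property form a differential field, stable under substitution in holomorphic germs, because this holds in each Gevrey class. Let $|f|$ be the sum of the components of $f$ with coefficients replaced by their moduli. By (\ref{CF}), each component of $y_f$ is majorized by a series $\sum_{j\ge1}C^{j+1}|f|^j$. So the components of $y_f$ belong to this field, and so do the series $\xi_l=f'_{r+l}/\Delta(y_f)$.

Let $\ell\ge1$ bound the order of the poles of $\xi$. Fix $s<1/\ell$, and take $c$ so small that $y=\pi y_f$ has small norm in $\cG^N$. With $\eta=\xi+\beta$, equation (\ref{E}) takes the form
$$z^\ell\tau'=\Theta(\tau,\beta).$$
Here $\Theta$ is holomorphic from a neighborhood of $0$ in $\cG^d\times\cG^m$ to $\cG^d$, and $\Theta(0,0)=0$. Take $\kappa>k$ large. By (\ref{norm}) and the implicit function theorem, the equation $\tau=\cK_\kappa\Theta(\tau,\beta)$ has a holomorphic solution $\tau(\beta)$ which vanishes for $\beta=0$. It is divisible by $z^\kappa$. It solves (\ref{E}) exactly when the first $\kappa+\ell-1$ coefficients of $\Theta(\tau(\beta),\beta)$ vanish.

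These are finitely many holomorphic equations in $\beta$, and $\beta=0$ satisfies them. The $\beta$ for which $\xi+\beta$ is a vector of Laurent polynomials form a dense affine subspace of $\cG^m$. By Lemma \ref{dense}, one of them satisfies the equations.

For this choice, $\tilde y=\Phi(\tau,y)$ belongs to $\cG^N$ and solves $z^\ell\tilde y'=\sum z^\ell\eta_lY_l(\tilde y)$, an equation with holomorphic right-hand side. By Lemma \ref{conv}, $\tilde y$ converges. By Proposition \ref{deform}(b), its first $n$ components $h$ satisfy $h\equiv f$ modulo $z^{k+1}$ and $H[h,h]=0$. Hence $\gamma_h$ is a disc in $M$ with the same $k$-jet as $\hat\gamma$.

Conversely, discs are real analytic because $J$ is, so their Taylor series satisfy (\ref{growth}). This gives the last assertion.
\end{proof}

\end{document}
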